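\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Pol}{Pol}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\title{Realizing polytropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical type of a maximal polytrope in $\TP^{n-1}$ is a list of matchings
on $n$ nodes. Tran asked for an intrinsic characterization of the sets of
matchings that can occur together in a type. They are the sets without
cancellations, and we prove that this criterion cannot be shortened: the length
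up to which cancellations must be excluded is $n^{(1/2+o(1))n^2}$. Integers of
the same size are necessary and sufficient to represent all maximal types. We
then show that the local axioms for matchings do not characterize types even
under positivity. Every Boolean function of $d$ variables gives a noncrossing
matching ensemble on $6d$ nodes, which comes from a polytrope exactly when the
function is a threshold function. This disproves a realizability conjecture of
Lam and Postnikov. It also yields a universality theorem: every non-empty open
rational polyhedral cone is a linear image of the type cone of a polypositroid.
\end{abstract}
\maketitle

\section{Introduction}

Let $c$ be a real $n\times n$ matrix with zero diagonal that satisfies the
triangle inequalities $c_{ij}\le c_{ik}+c_{kj}$. The set
\[
\Pol(c)=\{y\in\TP^{n-1}: y_i-y_j\le c_{ij}\text{ for all }i\ne j\},
\qquad \TP^{n-1}=\R^n/\R(1,\dots,1),
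\]
is a polytope both in the ordinary sense and over the min-plus semiring. Such
polytopes are called \emph{polytropes} \cite{JK}, and all of them arise in this
way. For generic $c$ the polytrope is \emph{maximal}: it has as many vertices
as possible. Its \emph{tropical type} then records, for any two disjoint sets
$K,L\subset[n]$ of equal size, the cheapest matching from $K$ to $L$ under the
costs $c$.

Polytropes are the cells of tropical polytopes \cite{DS}, the alcoved polytopes
of type A \cite{LP}, and, for symmetric $c$, the Lipschitz polytopes of finite
metric spaces \cite{GP}. Up to symmetry there are six maximal types for $n=4$
\cite{JK,JP}. Tran \cite{Tran} identified the types with cones of a Gr\"obner
fan and found $27248$ maximal types for $n=5$. Asymptotic bounds for related
counts are given in \cite{Santos,GP,ACGG}. In \cite{Tran}, a set of matchings
is called \emph{compatible} if a single cost matrix makes each member cheaper
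than all other matchings with the same sources and sinks. An intrinsic
characterization of compatibility is posed there as the central open question.

The known necessary conditions are local. The matchings of a maximal polytrope
form a \emph{matching ensemble} in the sense of Oh and Yoo \cite{OY}; see also
\cite{EHR}. The converse fails, because products of simplices have non-regular
triangulations \cite{DL,Santos}. Lam and Postnikov \cite[Conjecture 8.7]{LP}
conjectured that positivity repairs it: every \emph{noncrossing} ensemble should
come from a \emph{polypositroid}, a polytrope whose matrix satisfies a cyclic
Monge condition. Their model was the theorem that positively oriented matroids
are realizable \cite{ARW}. In the opposite direction, Brandt, Jones, Lee and
Ranganathan \cite{BJLR} found a tropical analogue of Mn\"ev's universality
theorem \cite{Mnev}: realizing prescribed incidences by tropical lines in the
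plane can encode any linear program. Their data describe special position, and
carry no positivity condition.

We address both questions. A \emph{cancellation} is a list of matchings whose
arcs can be redistributed so that every matching keeps its sources and sinks,
and none stays the same. By Gordan's theorem, a set is compatible if and only if
it has no cancellation. This criterion does not mention costs, and it is of a
classical kind \cite{KPS,TZ}. The real question is how much of it is needed.
Theorem~\ref{thm:sharp} shows that essentially all of it is. One must exclude
cancellations of length up to $n^{(1/2+o(1))n^2}$, involving up to
$(1+o(1))n^2$ different matchings, and both bounds are sharp. The largest
integer needed to represent a maximal type is also $n^{(1/2+o(1))n^2}$. Thus the
bound given by Hadamard's inequality is attained, as H\aa stad \cite{Hastad} and
Alon and V\~u \cite{AV} showed for the weights of threshold functions.

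Our second main result, Theorem~\ref{thm:lift}, attaches a noncrossing ensemble
on $6d$ nodes to every Boolean function of $d$ variables. The ensemble is
compatible if and only if the function is a threshold function. It follows that
the conjecture of Lam and Postnikov is false for all $n\ge12$, that almost no
noncrossing ensemble is compatible, and that there are infinitely many minimal
incompatible ones. From this we derive Theorem~\ref{thm:univ}, a universality
theorem for maximal polypositroids. As consequences, deciding compatibility is
P-complete, and counting the maximal types around a given polypositroid is
\#P-hard.

\textbf{Organization.} Section~\ref{sec:background} reviews compatibility and
ensembles, and gives a way to build ensembles from a degenerate cost matrix.
Section~\ref{sec:boolean} constructs the ensembles of Boolean functions, and
Section~\ref{sec:univ} proves universality. Section~\ref{sec:sharp}, which uses
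only Section~\ref{sec:compatible}, proves the sharp bounds. We close with open
problems.

\textbf{Notation.} Put $[n]=\{1,\dots,n\}$ and $N=n^2-n$. A matrix with zero
diagonal is a vector in $\R^N$, with one coordinate for each arc $i\to j$. A set
$M$ of arcs is identified with its incidence vector, and $c(M)=c\cdot M$. We
write $\Pn\subset\R^N$ for the cone defined by the triangle inequalities. An
inequality between vectors is meant in every coordinate.

\section{Background}\label{sec:background}

\subsection{Compatible sets and cancellations}\label{sec:compatible}

A \emph{matching} is a non-empty set of arcs on $[n]$, no two of which share a
node. Matchings with at least two arcs are the bipartite monomials of
\cite{Tran}. Two different matchings with the same sources and the same sinks
are \emph{rivals}. The difference of two rivals has at most $n$ non-zero
entries, all equal to $\pm1$. A matching is \emph{optimal} for $c$ if no rival
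is cheaper, and \emph{strictly optimal} if every rival is more expensive.

\begin{defn}
For a set $S$ of matchings, let $\C_S$ be the open cone of all $c$ in the
interior of $\Pn$ for which every member of $S$ is strictly optimal. The set $S$
is \emph{compatible} if $\C_S\neq\emptyset$. It is \emph{complete} if it contains
exactly one matching from $K$ to $L$ for each pair of disjoint non-empty sets
$K,L$ of equal size.
\end{defn}

Adding a large constant to all coordinates moves any $c$ into the interior of
$\Pn$ and preserves all comparisons between rivals. So the triangle inequalities
have no effect on compatibility. By \cite[\S5]{Tran}, the tropical types of
maximal polytropes in $\TP^{n-1}$ correspond to the compatible complete sets
$S$, and $\C_S$ is the cone of matrices of type $S$. We call such a set a
\emph{maximal type}.

\begin{defn}
A \emph{cancellation of length $t\ge1$} in $S$ consists of matchings
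$M_1,\dots,M_t\in S$, with repetitions allowed, and a rival $M_i'$ of each
$M_i$, such that
\[
M_1+\dots+M_t=M_1'+\dots+M_t'.
\]
\end{defn}

The following proposition is standard linear algebra.

\begin{prop}\label{prop:gordan}
Let $S$ be a set of matchings on $[n]$.
\begin{enumerate}
\item[(a)] $S$ is compatible if and only if it has no cancellation.
\item[(b)] Every cancellation contains $t\le N+1$ distinct pairs $(M_i,M_i')$
which, with suitable multiplicities, form a cancellation of length at most
$t\,n^{(t-1)/2}$.
\item[(c)] If $S$ is compatible, then $\C_S$ contains an integer matrix with
entries at most $5Nn^{N/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the vectors $g=M'-M$, where $M\in S$ and $M'$ is a rival of $M$. By
Gordan's theorem, the system $c\cdot g>0$ has no solution if and only if these
vectors have a non-trivial dependence with non-negative coefficients. The
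coefficients can be taken to be integers, which gives (a).

A non-negative dependence with minimal support has $t\le N+1$ terms. By Cramer's
rule its coefficients can be taken to be absolute values of minors of order
$t-1$. Each $g$ has norm at most $\sqrt n$, so Hadamard's inequality gives (b).

For (c), take a minimal face of the polyhedron defined by $c\cdot g\ge1$. It is
the solution set of at most $N$ independent equations $c\cdot g=1$. Solve them
by Cramer's rule and clear the denominator. This gives an integer solution with
entries of absolute value at most $Q=Nn^{N/2}$. After adding $4Q$ to all
coordinates, the triangle inequalities are strict.
\end{proof}

\subsection{Matching ensembles and polypositroids}

\begin{defn}[\cite{OY,LP}]
A \emph{matching ensemble} is a complete set $E$ that satisfies two axioms.
\begin{itemize}
\item \emph{Closure.} Every non-empty subset of a member of $E$ is in $E$.
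\item \emph{Linkage.} Let $M\in E$, and let $v$ be a node not covered by $M$.
Then replacing some arc $i\to j$ of $M$ by $i\to v$ gives a member of $E$, and
replacing some arc $i\to j$ of $M$ by $v\to j$ gives a member of $E$.
\end{itemize}
Place $1,\dots,n$ on a circle in this order. The ensemble is \emph{noncrossing}
if no member contains two arcs that cross as chords.
\end{defn}

Call $c$ \emph{strictly Monge} if
\begin{equation}\label{eq:monge}
c_{ik}+c_{jl}>c_{il}+c_{jk}\qquad\text{for all distinct $i,j,k,l$ in cyclic order.}
\end{equation}
This says that a crossing pair of arcs costs more than its rival. In that case
all optimal matchings are noncrossing. Up to a change of coordinates, the
polypositroids of \cite{LP} are the polytropes $\Pol(c)$ for which
\eqref{eq:monge} holds weakly. In particular, if a noncrossing ensemble $E$ is
compatible, then $\Pol(c)$ is a polypositroid for all $c\in\C_E$. The conjecture
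of Lam and Postnikov asserts that every noncrossing ensemble is the set of
optimal matchings of a generic polypositroid. Equivalently, every noncrossing
ensemble is compatible.

\subsection{Ties}

Fix $c$, and let $K,L\subset[n]$ be disjoint. A \emph{potential} on $(K,L)$ is a
function $y$ on $K\cup L$ with $y_i-y_j\le c_{ij}$ for all $i\in K$ and
$j\in L$. Its \emph{tight graph} is the bipartite graph of arcs on which
equality holds. We use duality for the assignment problem in the following form.
A matching is optimal if and only if it lies in some tight graph. If it lies in
the tight graph $\Gamma$, then so do all its optimal rivals.

A \emph{tie} of $c$ is a cycle in a tight graph. It is the union of two rival
optimal matchings, its \emph{halves}. Ties that never share a tight graph can be
broken independently of each other. This is the familiar fact that flips in
different cells of a subdivision do not interfere. We verify it directly from
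the axioms.

\begin{lem}\label{lem:ties}
Suppose that no tight graph of $c$ contains more than one cycle. For each tie,
choose one half and reject the other. Let $E$ be the set of optimal matchings
that contain no rejected half. Then $E$ is a matching ensemble containing all
chosen halves. If $M\in E$ and $M'$ is a rival of $M$, then either
$c(M')>c(M)$, or $M'$ is obtained from $M$ by replacing the chosen half of a tie
by its rejected half.
\end{lem}

\begin{proof}
Suppose that a matching $M$ in a tight graph $\Gamma$ contains a half of a tie
$Z$. Switching to the other half gives an optimal rival of $M$. Hence
\begin{equation}\label{eq:star}
\text{$Z$ is the unique cycle of $\Gamma$.}
\end{equation}
The optimal matchings from $K$ to $L$ are the perfect matchings of one tight
graph. So there is either one of them, which contains no half of a tie, or there
are two, which differ by a tie. In the second case \eqref{eq:star} shows that
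exactly one of them is in $E$. This proves that $E$ is complete and contains the
chosen halves, and it proves the statement on rivals. Closure is clear.

For linkage, let $M\in E$ go from $K$ to $L$, and take a potential $y$ on
$(K,L)$ that is tight on $M$. Extend it to a new sink $v$ by
$y_v=\max_{i\in K}(y_i-c_{iv})$, and let $\Gamma$ be the resulting tight graph.
For an arc $i\to v$ of $\Gamma$, let $M_i$ be obtained from $M$ by replacing its
arc at $i$ by $i\to v$. There is at least one such $i$, and $M_i$ is optimal.

Suppose $M_i\notin E$. Then $M_i$ contains the rejected half $H$ of the unique
cycle $Z$ of $\Gamma$, and $H$ contains $i\to v$ because $M\in E$. Let $i'\to v$
be the other arc of $Z$ at $v$, and let $i'\to j'$ be the arc of $H$ at $i'$.
This arc belongs to $M$, so $M_{i'}$ does not cover the node $j'$ of $Z$.
Therefore $M_{i'}$ contains no half of $Z$, and $M_{i'}\in E$ by
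\eqref{eq:star}. The argument for a new source is symmetric.
\end{proof}

\section{Noncrossing ensembles from Boolean functions}\label{sec:boolean}

\subsection{A cost matrix on the circle}

Fix $d\ge2$ and $n\ge6d$. Put $r=2d$ and $D=2rn$. We place the $n$ nodes at
distinct integer points of the circle $\R/D\Z$, and number them in cyclic order.
For $i\in[r]$ there are three distinguished nodes:
\[
u_i^0\text{ at }(2i-1)n-1,\qquad u_i^1\text{ at }(2i-1)n+1,\qquad
v_i\text{ at }2in.
\]
We write $v_0=v_r$. The other $n-3r$ nodes are placed arbitrarily.

For $w\in\{0,1\}^r$ consider the rival matchings
\[
M^+(w)=\{u_i^{w_i}\to v_i: i\in[r]\},\qquad
M^-(w)=\{u_i^{w_i}\to v_{i-1}: i\in[r]\}.
\]
Let $e_i^\varepsilon\in\R^N$ have entry $1$ at $u_i^\varepsilon\to v_{i-1}$,
entry $-1$ at $u_i^\varepsilon\to v_i$, and zeros elsewhere. These $2r$ vectors
are linearly independent. Define an affine map $g:\R^r\to\R^N$ by
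\[
g(w)=\sum_{i=1}^r\bigl((1-w_i)e_i^0+w_ie_i^1\bigr),
\]
so that $g(w)=M^-(w)-M^+(w)$ on $\{0,1\}^r$. The map $g$ is injective, and its
image is an affine subspace that does not contain $0$.

For $x\in\R^d$ put $\bar x=(x_1,\dots,x_d,1-x_1,\dots,1-x_d)\in\R^r$ and
\[
\varphi_c(x)=c\cdot g(\bar x).
\]
Then $c\mapsto\varphi_c$ is a linear map from $\R^N$ \emph{onto} the space of
affine functions on $\R^d$. For $x\in\{0,1\}^d$ write $M_x^\pm=M^\pm(\bar x)$.
Thus
\begin{equation}\label{eq:phi}
c(M_x^-)-c(M_x^+)=\varphi_c(x).
\end{equation}

Let $\psi(t)=t(D-t)$. Define an integer matrix $b$ by $b_{ij}=D^2+\psi(t)$,
where $t\in(0,D)$ is the distance from $i$ to $j$ along the circle. Both
directions give the same value.

\begin{lem}\label{lem:base}
The matrix $b$ is strictly Monge and lies in the interior of $\Pn$, and
$\varphi_b=0$. For each $x\in\{0,1\}^d$, the matchings $M_x^+$ and $M_x^-$ are
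the only optimal matchings between their sources and sinks.
\end{lem}

\begin{proof}
The entries of $b$ lie between $D^2$ and $5D^2/4$, so the triangle inequalities
are strict. For positions $t_1<t_2<t_3<t_4<t_1+D$ we have
\[
\psi(t_3-t_1)+\psi(t_4-t_2)-\psi(t_4-t_1)-\psi(t_3-t_2)
=2(t_2-t_1)(t_4-t_3)>0,
\]
which is \eqref{eq:monge}. The number $b\cdot e_i^1=-b\cdot e_i^0$ does not
depend on $i$, and the coordinates of $\bar x$ sum to $r/2$. Hence $\varphi_b=0$.

Each of $M_x^\pm$ has $d$ arcs of length $n+1$ and $d$ arcs of length $n-1$.
Ignoring the constant $D^2$, its cost is $r(\psi(n)-1)$. Any other matching on
the same sources and sinks has an arc of length at least $3n-1$, and all its
arcs have length at least $n-1$. Here lengths are measured the short way round,
and $\psi$ increases on $[0,D/2]$. So its cost exceeds that of $M_x^\pm$ by at
least
\[
\psi(3n-1)-\psi(n-1)-r\bigl(\psi(n)-1-\psi(n-1)\bigr)
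=2n(D-4n+2)-r(D-2n).
\]
This is positive, because $D\ge8n$ and $n\ge r$.
\end{proof}

We now perturb $b$ so that only prescribed ties survive. Let
$\Lambda\subset\R^d$ be a non-empty rational affine subspace, and put
$X=\Lambda\cap\{0,1\}^d$.

\begin{prop}\label{prop:degenerate}
There is an integer matrix $c^\circ$ with the following properties.
\begin{enumerate}
\item[(a)] It is strictly Monge and lies in the interior of $\Pn$.
\item[(b)] The function $\varphi_{c^\circ}$ vanishes on $\Lambda$.
\item[(c)] Its ties are the cycles $M_x^+\cup M_x^-$ with $x\in X$, and no tight
graph contains two of them.
\end{enumerate}
It can be computed in time polynomial in $n$ and the size of equations for
$\Lambda$.
\end{prop}

\begin{proof}
Let $W$ be the linear span of $\{g(\bar x):x\in\Lambda\}$. Choose integer vectors
$f_1,\dots,f_q$ spanning $W^\perp$, with entries at most $R$ in absolute value.
Put
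\[
f=\sum_{k=1}^q(nR+1)^kf_k,\qquad c^\circ=(n\|f\|_\infty+1)\,b+f .
\]
Let $z\in\{0,\pm1\}^N$ have at most $n$ non-zero entries. If $b\cdot z\ne0$, then
$c^\circ\cdot z$ has the sign of $b\cdot z$. If $c^\circ\cdot z=0$, then
$b\cdot z=f\cdot z=0$. Since $|f_k\cdot z|\le nR$, this forces $f_k\cdot z=0$ for
all $k$, that is, $z\in W$.

Together with Lemma~\ref{lem:base}, the first of these remarks gives (a). Both
$b$ and $f$ lie in $W^\perp$, which gives (b). It also follows that for $x\in X$
both $M_x^+$ and $M_x^-$ are optimal for $c^\circ$. So their union is a tie.

Conversely, the difference of the halves of a tie lies in $W$. Hence the tie
uses only the arcs $u_i^\varepsilon\to v_{i-1}$ and $u_i^\varepsilon\to v_i$. The
graph formed by these arcs has two kinds of cycles: the quadrilaterals
$v_{i-1}u_i^0v_iu_i^1$, and the long cycles $M^+(w)\cup M^-(w)$. One half of a
quadrilateral is a crossing pair, so by (a) it is not a tie. The image of $g$ is
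an affine subspace avoiding $0$, so $g(w)\in W$ only if $w=\bar x$ for some
$x\in\Lambda$. This identifies the ties. Finally, the union of two different
long cycles contains a quadrilateral, so it cannot lie in a tight graph.
\end{proof}

\subsection{The ensembles}

A function $s:X\to\{+,-\}$ is a \emph{threshold function} on a set $X'\subset X$
if some affine function has sign $s(x)$ at every $x\in X'$.

\begin{defn}
For $s:X\to\{+,-\}$, let $E_s$ be the ensemble obtained from
Lemma~\ref{lem:ties} with the matrix $c^\circ$ by choosing the half $M_x^{s(x)}$
for each $x\in X$.
\end{defn}

\begin{thm}\label{thm:lift}
For every $s:X\to\{+,-\}$, the set $E_s$ is a noncrossing matching ensemble on
$[n]$, and the following hold.
\begin{enumerate}
\item[(a)] The map $c\mapsto\varphi_c|_\Lambda$ sends $\C_{E_s}$ onto the cone of
affine functions on $\Lambda$ that have sign $s(x)$ at every $x\in X$. In
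particular, $E_s$ is compatible if and only if $s$ is a threshold function on
$X$.
\item[(b)] For $U\subset[n]$, the set of members of $E_s$ with all nodes in $U$
is compatible if and only if $s$ is a threshold function on the set $X_U$ of all
$x\in X$ such that the nodes of $M_x^+$ are in $U$.
\item[(c)] The maximal types $S$ with $c^\circ$ in the closure of $\C_S$ are
exactly the compatible ensembles among the $E_s$.
\end{enumerate}
\end{thm}

\begin{proof}
The members of $E_s$ are optimal for a strictly Monge matrix, so they are
noncrossing.

If $c\in\C_{E_s}$, then $\varphi_c$ has sign $s$ on $X$ by \eqref{eq:phi}.
Conversely, take an affine function on $\Lambda$ with sign $s$ on $X$, extend it
to $\R^d$, and write it as $\varphi_y$ with $y\in\R^N$. Put $c=c^\circ\theta+y$.
Let $M\in E_s$, and let $M'$ be a rival. By Lemma~\ref{lem:ties}, either
$c^\circ(M')>c^\circ(M)$, or $M'-M=s(x)g(\bar x)$ for some $x\in X$. In the first
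case $c(M')>c(M)$ for large $\theta$. In the second case
\[
c(M')-c(M)=s(x)\varphi_y(x)>0 .
\]
So $c\in\C_{E_s}$ for large $\theta$, and $\varphi_c=\varphi_y$ on $\Lambda$.
This proves (a). For matchings inside $U$ only points $x\in X_U$ occur, so the
same argument proves (b).

Letting $\theta\to\infty$ shows that $c^\circ$ is in the closure of every
non-empty $\C_{E_s}$. Conversely, let $S$ be a maximal type with $c^\circ$ in the
closure of $\C_S$. Its members are optimal for $c^\circ$. It contains exactly
one half of each tie, and this defines $s$. Subsets of strictly optimal
matchings are strictly optimal, so no member of $S$ contains a rejected half.
Thus $S\subset E_s$, and both sets are complete.
\end{proof}

For $\Lambda=\R^d$, the function $s$ is an arbitrary Boolean function of $d$
variables.

\begin{cor}\label{cor:LP}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge12$ there is a noncrossing matching ensemble on $[n]$
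that is not the type of any polytrope. Thus \cite[Conjecture 8.7]{LP} is false.
\item[(b)] For $n\ge12$ there are at least $2^{2^{\lfloor n/6\rfloor}}$
noncrossing ensembles on $[n]$, and only $2^{O(n^3\log n)}$ of them are
compatible.
\item[(c)] For every $d\ge2$ there is an incompatible noncrossing ensemble on
$6d$ nodes whose restriction to any proper subset of the nodes is compatible.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\Lambda=\R^d$. Let $s$ be $+$ at $\mathbf0=(0,\dots,0)$ and
$\mathbf1=(1,\dots,1)$, and $-$ elsewhere. Every affine function satisfies
$\varphi(\mathbf0)+\varphi(\mathbf1)=\varphi(x)+\varphi(\mathbf1-x)$, so $s$ is
not a threshold function. This gives (a).

Now let $n=6d$, and let $U$ omit one node. If this node is some $v_i$, then $X_U$
is empty. Otherwise $X_U$ is a facet of the cube. On a facet, $s$ is $+$ at
exactly one vertex, and this vertex can be cut off by a hyperplane. So (c)
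follows from Theorem~\ref{thm:lift}(b).

For (b), different functions $s$ give different ensembles. As in \cite{GP}, the
number of maximal types is at most the number of chambers of the hyperplanes
$c(M)=c(M')$, where $M$ and $M'$ are rivals. There are at most $(n+1)^{2n}$ such
hyperplanes in $\R^N$.
\end{proof}

\begin{ex}
For $d=2$ and $n=12$, the nodes $v_i$ are $3,6,9,12$. The ensemble just
constructed contains the four matchings on the left, and a rival of each is
shown on the right.
\[
\begin{array}{l|l}
1\to3,\ \ 4\to6,\ \ 8\to9,\ \ 11\to12 & 1\to12,\ \ 4\to3,\ \ 8\to6,\ \ 11\to9\\
2\to3,\ \ 5\to6,\ \ 7\to9,\ \ 10\to12 & 2\to12,\ \ 5\to3,\ \ 7\to6,\ \ 10\to9\\
1\to12,\ \ 5\to3,\ \ 8\to6,\ \ 10\to9 & 1\to3,\ \ 5\to6,\ \ 8\to9,\ \ 10\to12\\
2\to12,\ \ 4\to3,\ \ 7\to6,\ \ 11\to9 & 2\to3,\ \ 4\to6,\ \ 7\to9,\ \ 11\to12
\end{array}
\]
Both columns contain the same sixteen arcs. This is a cancellation of length
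four.
\end{ex}

\section{Universality}\label{sec:univ}

To apply Theorem~\ref{thm:lift} to a system of linear inequalities, we encode
the system by signs on $0/1$ points. The difficulty is that $s$ must be defined
on \emph{all} $0/1$ points of $\Lambda$, so no unwanted ones may appear. K\"uhne
\cite{Kuhne} gave a related encoding of rational arrangements by $0/1$ vectors,
in which additional vectors may be deleted.

\begin{lem}\label{lem:encode}
Let $A$ be an $m\times k$ matrix with entries in $\{0,\pm1,\pm2\}$, where
$m\ge1$. There are a rational affine subspace $\Lambda\subset\R^{2k+16m}$, and a
linear map $\rho$ from the affine functions on $\Lambda$ to $\R^k$, with the
following properties.
\begin{enumerate}
\item[(a)] $\Lambda$ contains exactly $8m$ points with $0/1$ coordinates, denoted
$p_{it}$ and $q_{it}$ for $i\in[m]$ and $t\in[4]$.
\item[(b)] For every affine function $\varphi$ on $\Lambda$, the vector
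$\xi=\rho(\varphi)$ satisfies
\begin{equation}\label{eq:relation}
\sum_{t=1}^4\varphi(p_{it})-\sum_{t=1}^4\varphi(q_{it})=(A\xi)_i
\qquad(i\in[m]).
\end{equation}
\item[(c)] Any vector $\xi$ and any $8m$ values that satisfy \eqref{eq:relation}
come from some $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Write points as $(y,Y)$, where $y\in\R^{2k}$ and $Y=(Y_1,\dots,Y_m)$ is a list of
$4\times4$ matrices. Let $a_i$ be the $i$-th row of $A$, and put
$\hat a_i=(a_i,2a_i)\in\Z^{2k}$.
\begin{itemize}
\item For $p_{it}$, let $y$ indicate the coordinates where $\hat a_i\ge t$, and
let $Y_i$ have ones in row $t$.
\item For $q_{it}$, let $y$ indicate the coordinates where $\hat a_i\le-t$, and
let $Y_i$ have ones in column $t$.
\end{itemize}
All other entries are zero. Then
\begin{equation}\label{eq:gadget}
\sum_tp_{it}-\sum_tq_{it}=(\hat a_i,0).
\end{equation}
The linear relations among the $Y$-parts of these $8m$ points are spanned by the
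$m$ relations \eqref{eq:gadget}. Let $V=\{(\eta,2\eta,0):\eta\in\R^k\}$, and let
$\Lambda$ be the sum of $V$ and the affine hull of the $8m$ points. Define
$\xi=\rho(\varphi)$ by
\[
\varphi\bigl(x+(\eta,2\eta,0)\bigr)-\varphi(x)=\xi\cdot\eta .
\]
Now (b) follows from \eqref{eq:gadget}.

For (c), let $y'$ denote the first $k$ coordinates of $y$. We look for $\varphi$
of the form $\xi\cdot y'+\chi(Y)$ with $\chi$ linear. This prescribes $\chi$ on
the $8m$ $Y$-parts. By \eqref{eq:relation} and \eqref{eq:gadget}, the prescribed
values respect all linear relations among them. So $\chi$ exists.

For (a), let $x=(y,Y)\in\Lambda$ have $0/1$ coordinates. The entries of $Y_i$
have the form $\alpha_t+\beta_{t'}$. If $\alpha$ takes two different values, then
$\beta$ must be constant. So the ones of each $Y_i$ form a union of rows or a
union of columns. The sum of all entries of $Y$ equals $4$ throughout $\Lambda$.
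Hence exactly one $Y_i$ is non-zero, and it consists of one row or one column.
Thus $x$ has the same $Y$-part as one of the $8m$ points, say $p$. By the
description of the linear relations, $x-p=(\eta,2\eta,0)$ for some $\eta$. Both
$\eta$ and $2\eta$ have entries in $\{0,\pm1\}$, so $\eta=0$.
\end{proof}

\begin{thm}\label{thm:univ}
Let $A$ be an $m\times k$ integer matrix with entries less than $2^\ell$ in
absolute value, where $m,\ell\ge1$. There are a noncrossing matching ensemble $E$
on $n=O(m+k\ell)$ nodes and a linear map $\pi:\R^N\to\R^k$ such that
\[
\pi(\C_E)=\{\xi\in\R^k:A\xi>0\}.
\]
In particular, $E$ is the type of a polypositroid if $A\xi>0$ has a solution, and
it is not the type of any polytrope otherwise.
\end{thm}

\begin{proof}
First suppose that $A$ has entries in $\{0,\pm1,\pm2\}$. Take $\Lambda$ from
Lemma~\ref{lem:encode}, and let $s$ be $+$ at the $p_{it}$ and $-$ at the
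$q_{it}$. If $\varphi$ has sign $s$, then $A\rho(\varphi)>0$ by
\eqref{eq:relation}. Conversely, if $A\xi>0$, then by
Lemma~\ref{lem:encode}(c) there is $\varphi$ with $\rho(\varphi)=\xi$ and
$\varphi(p_{it})=-\varphi(q_{it})=(A\xi)_i/8$. So Theorem~\ref{thm:lift}(a) gives
the result, with $E=E_s$, $\pi(c)=\rho(\varphi_c|_\Lambda)$ and $n=6(2k+16m)$.

In general, introduce variables $\zeta_{j,\sigma,h}$ for $j\in[k]$,
$\sigma=\pm1$ and $0\le h<\ell$, subject to
\[
\zeta_{j,\sigma,0}<\sigma\xi_j,\qquad
\zeta_{j,\sigma,h}<2\zeta_{j,\sigma,h-1}\quad(h\ge1).
\]
These force $\zeta_{j,\sigma,h}<\sigma2^h\xi_j$, and they allow all of these
bounds to be approached simultaneously. Expand the entries of $A$ in binary, and
replace each term $\sigma2^h\xi_j$ in $A\xi>0$ by $\zeta_{j,\sigma,h}$. The new
system has $m+2k\ell$ inequalities in $k+2k\ell$ variables, with coefficients in
$\{0,\pm1,\pm2\}$. Its solution set projects onto $\{A\xi>0\}$, so the first case
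applies.
\end{proof}

\begin{cor}\label{cor:complexity}
\leavevmode
\begin{enumerate}
\item[(a)] Deciding whether a given list of matchings is compatible is
P-complete under logspace reductions, even if all of them are noncrossing.
\item[(b)] Given an integer matrix $c$ such that $\Pol(c)$ is a polypositroid, it
is \#P-hard to count the maximal types whose closed cone contains $c$.
\item[(c)] There are incompatible noncrossing ensembles on arbitrarily many nodes
$n$ in which every cancellation has length $2^{\Omega(n)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By strict complementarity, $M$ is strictly optimal if and only if it is the
tight graph of a potential on its sources and sinks. So compatibility is a linear
feasibility problem of polynomial size.

For hardness we use the monotone circuit value problem \cite{Gold}. Take a
variable $\xi_g$ for each input and gate $g$, and impose:
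\begin{itemize}
\item $\xi_g<0$ if $g$ is a false input;
\item $\xi_g<\xi_{g'}$ and $\xi_g<\xi_{g''}$ if $g=g'\wedge g''$;
\item $\xi_g<\xi_{g'}+\xi_{g''}$ if $g=g'\vee g''$;
\item $\xi_g>0$ if $g$ is the output.
\end{itemize}
In any solution, false gates are negative. If the output is true, evaluate the
circuit on its $0/1$ inputs with $\min$ for $\wedge$ and $+$ for $\vee$, and
subtract $\varepsilon3^{\mathrm{depth}(g)}$ at each $g$. For small
$\varepsilon>0$ this is a solution. Now apply the first case in the proof of
Theorem~\ref{thm:univ}. The $8m$ matchings $M_x^{s(x)}$ can be written down in
logarithmic space. If the system is solvable, they are compatible because they
lie in $E_s$. The converse follows from \eqref{eq:phi} and \eqref{eq:relation}.

(b) Counting the acyclic orientations of a bipartite graph is \#P-hard
\cite{VW}. Given such a graph with parts $I$ and $J$, take a coordinate for each
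vertex and for each non-edge $ij\in I\times J$. Define $\Lambda$ by
\[
\sum_{i\in I}x_i=\sum_{j\in J}x_j=1,\qquad
x_{ij}=x_i+x_j\quad\text{for each non-edge }ij.
\]
The $0/1$ points of $\Lambda$ correspond to the edges $ij$. Affine functions on
$\Lambda$ take the values $\alpha_i-\beta_j$ at these points, with $\alpha$ and
$\beta$ arbitrary. So the threshold functions on $X$ correspond to the acyclic
orientations. Apply Theorem~\ref{thm:lift}(c) to the matrix $c^\circ$ of
Proposition~\ref{prop:degenerate}.

(c) Use the system $\xi_1>0$, $\xi_{j+1}>2\xi_j$ for $j<k$, and $\xi_k<0$, so
that $n=O(k)$. Evaluating $c^\circ$ on a cancellation in $E_s$ shows that each of
its differences $M'-M$ equals $s(x)g(\bar x)$ for some $x\in X$. Let $\nu_x$ be
the multiplicity of $x$. Then $\sum_x\nu_xs(x)\varphi(x)=0$ for all affine
$\varphi$. By Lemma~\ref{lem:encode}(c), the multiplicities are constant on the
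eight points of each row of $A$, and they form a dependence among the rows. In
any such dependence, the first coefficient is $2^{k-1}$ times the last.
\end{proof}

\section{The length of a cancellation}\label{sec:sharp}

We measure the difficulty of compatibility on $n$ nodes in three ways.
\begin{itemize}
\item $\lambda(n)$ is the least $t$ such that every incompatible set has a
cancellation of length at most $t$.
\item $\eta(n)$ is the least $t$ such that every incompatible set has an
incompatible subset of size at most $t$.
\item $\mu(n)$ is the least $t$ such that every maximal type is the type of
$\Pol(c)$ for an integer matrix $c$ with entries at most $t$.
\end{itemize}

\begin{thm}\label{thm:sharp}
As $n\to\infty$,
\[
\lambda(n)=n^{(1/2+o(1))n^2},\qquad \eta(n)=(1+o(1))n^2,\qquad
\mu(n)=n^{(1/2+o(1))n^2}.
\]
\end{thm}

The upper bounds are in Proposition~\ref{prop:gordan}. For the lower bounds, we
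first turn almost all entries of $c$ into independent variables, grouped into
large blocks, so that matchings can test subset sums within each block. We then
use such tests to force a gain of a factor $n^{1-o(1)}$ for every two variables.

\subsection{Blocks and tests}

Let $n$ be large, and let $m$ be the largest number of the form $2^a-1$ with
$m\le n/(\log n)^2$.

\begin{prop}\label{prop:tests}
There is an odd number $B=(1-o(1))n^2/(2m)$, and there are linearly independent
integer linear forms on $\R^N$, consisting of
\begin{itemize}
\item two forms $t_+$ and $t_-$;
\item \emph{links} $z_0,\dots,z_B$, each a signed sum of six entries of $c$;
\item $2m$ \emph{variables} for each of $B+1$ \emph{blocks};
\item \emph{offsets} $\gamma$, one for each block, where several blocks may share
an offset,
\end{itemize}
with the following properties. A \emph{test} consists of a block, a sign
$\varepsilon$, and a set $Y$ of variables of that block and at most one link. To
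each test belong two rivals $M^+$ and $M^-$ with
\begin{equation}\label{eq:test}
c(M^-)-c(M^+)=\gamma+t_\varepsilon+\sum_{y\in Y}y .
\end{equation}
There is one matrix $b$ such that, for every test, $M^+$ and $M^-$ are the only
optimal matchings for $b$ between their sources and sinks.
\end{prop}

\begin{proof}
Put $w=\lceil\log n\rceil$ and $r=2m+3$. Set aside the following $o(n)$ nodes:
five nodes $j_0,j_1,i_+,i_-,i_*$; two sets $A$ and $A'$ of size
$\lceil n^{2/3}\rceil$; and \emph{hubs} $h_1,\dots,h_{\lceil n/w\rceil}$. List the
remaining nodes in a row. Cut the row into consecutive \emph{classes} of $w+1$
nodes, numbered $1,\dots,P$. Cut it a second time into consecutive \emph{groups}
of $2m+1$ nodes. Leftover nodes are ignored in both cases. Each class has one
\emph{default} node, and its other nodes are numbered $1,\dots,w$.

A \emph{strip} is a pair $(J,\delta)$, where $J$ is a group,
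$1\le\delta\le P-2m+1$, and the classes $\delta,\dots,\delta+2m-1$ are disjoint
from $J$. A group meets at most $2m+1$ consecutive classes, so it excludes at
most $4m$ values of $\delta$. Since $P=(1-o(1))n/w$ and $m=o(n/w)$, there are
$(1-o(1))n^2/(2mw)$ strips.

Given a strip, let $j_3,\dots,j_r$ be the nodes of $J$ in order, and put
$i_3=i_*$. Choose $i_1\in\{i_+,i_-\}$ and $(i_2,j_2)\in A\times A'$, and choose
$i_4,\dots,i_r$ from the classes $\delta,\dots,\delta+2m-1$, one from each, in
order. Define
\[
M^+=\{h_\delta\to j_0\}\cup\{i_k\to j_k:k\in[r]\},\qquad
M^-=\{h_\delta\to j_r\}\cup\{i_k\to j_{k-1}:k\in[r]\}.
\]
Write $c(i,j)$ for $c_{ij}$. Put $\Delta_k(i)=c(i,j_{k-1})-c(i,j_k)$ and
$\zeta(i,j)=c(i,j_1)-c(i,j)+c(i_*,j)$. Then
\[
c(M^-)-c(M^+)=\Delta_1(i_1)+\zeta(i_2,j_2)+\sum_{k=4}^r\Delta_k(i_k)
+\bigl(c(h_\delta,j_r)-c(h_\delta,j_0)-c(i_*,j_3)\bigr).
\]

\emph{The forms.} Let $t_\pm=\Delta_1(i_\pm)$. A block is a strip together with
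a number in $[w]$. Its variables are the forms $\Delta_k(i)-\Delta_k(i')$ for
$4\le k\le r$. Here $i$ is the node with that number in the class from which
$i_k$ is chosen, and $i'$ is the default node of that class. There are
$(1-o(1))n^2/(2m)=n^{1+o(1)}$ blocks. Discard at most one of them, so that their
number $B+1$ is even.

Fix a default pair $(i',j')\in A\times A'$. Choose $B+1$ other pairs $(i,j)$ in
$A\times A'$, and let the links be the forms $\zeta(i,j)-\zeta(i',j')$. The
offset of a block depends only on its strip. It is the form
$c(M^-)-c(M^+)-\Delta_1(i_1)$ obtained when the default pair and all default
nodes are chosen. For a test, take $i_1=i_\varepsilon$, and depart from the
defaults exactly as $Y$ prescribes. This gives \eqref{eq:test}.

\emph{Independence.} The entry $c(i_\pm,j_0)$ occurs only in $t_\pm$. The entry
$c(i,j)$ of a chosen pair occurs only in its link. The entry $c(h_\delta,j_r)$
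occurs only in the offset of its strip. So a linear dependence can involve only
variables. Fix a non-default node $i$ and a group $J$. The variables that contain
entries $c(i,j)$ with $j\in J$ contain them as differences $\Delta_k(i)$, with at
most one variable for each $k$. These differences are independent, so there is no
dependence.

\emph{The matrix $b$.} Let $p$ be $1$ on $i_\pm$, $2$ on $A$, $3$ on $i_*$, and
$3+\delta$ on class $\delta$. Let $q$ be $0$ on $j_0$, $1$ on $j_1$, $2$ on $A'$,
and $3,\dots,r$ along each group. Put $b(i,j)=-p(i)q(j)$ whenever both factors
are defined. The sum $\sigma_\delta=\sum_kp(i_k)$ depends only on $\delta$. Put
$b(h_\delta,j_0)=0$, and put $b(h_\delta,j)=-\sigma_\delta$ if $q(j)=r$. Let all
other entries be very large.

Then $b(M^-)-b(M^+)=\sum_kp(i_k)-\sigma_\delta=0$. In an optimal matching between
the sources and sinks of a test, the hub goes to $j_0$ or to $j_r$. The values
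$p(i_k)$ and $q(j_k)$ strictly increase with $k$. By the rearrangement
inequality, the other nodes are matched in order. So the matching is $M^+$ or
$M^-$.
\end{proof}

\subsection{Amplification}

We build a set $S$ by making demands. To demand $(Y,\varepsilon)>0$ in a block is
to put the matching $M^+$ of this test into $S$. To demand $(Y,\varepsilon)<0$ is
to put $M^-$ into $S$. Every $c\in\C_S$ gives \eqref{eq:test} the demanded signs.
Conversely, if $c$ gives the demanded signs, then all members of $S$ are strictly
optimal for $\theta b+c$ when $\theta$ is large.

To \emph{pin} a sum $\sum_{y\in Y}y$ in a block is to demand both $(Y,+)>0$ and
$(Y,-)<0$. The sum is then confined to the interval $(-\gamma-t_+,-\gamma-t_-)$,
of length $\tau=t_+-t_-$. We pin the empty sum in every block. Hence $\tau>0$,
and
\begin{equation}\label{eq:pin}
\text{every pinned sum has absolute value less than }\tau .
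\end{equation}

Recall that $m=2^a-1$, and put $\kappa=2^{a-2}$. Let $H$ be the symmetric $0/1$
matrix whose rows and columns are indexed by the non-zero vectors of
$\mathbb F_2^a$, and whose entries are their scalar products modulo $2$. Each row
has $2\kappa$ ones, and two different rows have $\kappa$ ones in common. So
\begin{equation}\label{eq:hadamard}
(H^2y)_i=\kappa y_i+\kappa\sum_jy_j .
\end{equation}

Number the blocks $0,\dots,B$. In block $0$, call thirteen of the variables
$e_0,\dots,e_{12}$. Demand
\begin{equation}\label{eq:start}
(\{e_0\},+)<0,\qquad(\{e_0,e_i\},-)>0\quad(1\le i\le12),
\end{equation}
and pin $z_0+e_1+\dots+e_{12}$. In block $\beta\ge1$, call the variables
$y_1,\dots,y_m,u_1,\dots,u_m$, and pin the following sums:
\begin{gather*}
\sum_jy_j,\qquad u_i+(Hy)_i\quad(1\le i\le m),\qquad z_{\beta-1}+y_1,\\
y_{i+1}+(Hu)_i\quad(1\le i\le m-2),\qquad z_\beta+(Hu)_{m-1}.
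\end{gather*}
This completes the definition of $S$. Put $G=\kappa^{(m-1)B}$. Since
$\kappa=n^{1-o(1)}$,
\begin{equation}\label{eq:G}
G=n^{(1/2-o(1))n^2}.
\end{equation}

For any value of $z_0$, all pinned sums in blocks $1,\dots,B$ can be made zero.
In block $\beta$, take
\[
y_i=-\kappa^{i-1}z_{\beta-1}\quad(i<m),\qquad y_m=-\sum_{i<m}y_i,\qquad
u=-Hy,\qquad z_\beta=\kappa y_{m-1},
\]
and use \eqref{eq:hadamard}. We call this the \emph{exact solution}. It has
$z_B=-Gz_0$, because $B$ is odd.

\begin{lem}\label{lem:growth}
The set $S$ is compatible, and every $c\in\C_S$ satisfies $z_B>G\tau$.
\end{lem}

\begin{proof}
The forms are independent, so we may assign their values freely. Take all offsets
to be $0$, and take $t_\pm=\pm1$, $e_0=-2$, $e_1=\dots=e_{12}=4$, $z_0=-48$,
together with the exact solution. All demands are met.

Now let $c\in\C_S$. By \eqref{eq:start},
$\gamma+t_++e_0<0<\gamma+t_-+e_0+e_i$, so $e_i>\tau$ for $i\ge1$. By
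\eqref{eq:pin}, $z_0<-11\tau$. In block $\beta\ge1$, the identity
\eqref{eq:hadamard} gives
\[
y_{i+1}-\kappa y_i=\bigl(y_{i+1}+(Hu)_i\bigr)-\bigl(H(u+Hy)\bigr)_i
+\kappa\sum_jy_j .
\]
For $i\le m-2$ the right side has absolute value less than
$(1+2\kappa+\kappa)\tau\le4\kappa\tau$. The same bound holds for
$z_\beta-\kappa y_{m-1}$. Also $|y_1+z_{\beta-1}|<\tau$. So in the sequence
\[
-z_{\beta-1},\ y_2,\ \dots,\ y_{m-1},\ z_\beta
\]
each term differs from $\kappa$ times the previous term by less than
$5\kappa\tau$. If one term exceeds $10\tau+\omega$ with $\omega>0$, then the next
exceeds $5\kappa\tau+\kappa\omega\ge10\tau+\kappa\omega$. The same holds for the
negated sequence. Starting from $-z_0>10\tau+\tau$, induction gives
\[
(-1)^{\beta+1}z_\beta>10\tau+\kappa^{(m-1)\beta}\tau .
\]
Take $\beta=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Integer representatives.} A generic point of the open cone $\C_S$ has a
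maximal type that contains $S$. Let $c$ be an integer matrix of this type. Then
$\tau\ge1$, so $z_B>G$ by Lemma~\ref{lem:growth}. Since $z_B$ is a signed sum of
six entries of $c$, we get $\mu(n)\ge G/6$.

\emph{Length of cancellations.} Let $S^*$ be obtained from $S$ by the further
demand $(\{z_B\},+)<0$ in block $B$. As $\gamma+t_+>0$, this demand forces
$z_B<0$. So $S^*$ is incompatible by Lemma~\ref{lem:growth}.

Consider any cancellation in $S^*$. All members of $S^*$ are optimal for $b$, and
the two sides of the cancellation have the same $b$-cost. So each rival used is
optimal for $b$, and it is therefore the other matching of the same test. The new
matching must occur, because $S$ is compatible.

Now choose $c$ with all offsets, $t_\pm$ and $e_0$ equal to $0$, with
$e_1=\dots=e_{12}=-1$ and $z_0=12$, and with the exact solution. Then
$z_B=-12G$. For a pair $(M,M')$ of the cancellation, the difference $c(M')-c(M)$
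equals
\begin{itemize}
\item $12G$ for the new matching;
\item $-1$ for the twelve demands $(\{e_0,e_i\},-)>0$;
\item $0$ in all other cases.
\end{itemize}
These differences sum to zero, so the cancellation has length greater than $12G$.
Thus $\lambda(n)>12G$.

\emph{Number of matchings.} Let $S'\subset S^*$ be incompatible, with $t$
members. A cancellation in $S'$ uses at most $t$ distinct pairs, since the rival
of each member is determined. By Proposition~\ref{prop:gordan}(b) there is a
cancellation of length at most $t\,n^{t/2}$. Hence $t\,n^{t/2}>12G$.

By \eqref{eq:G}, these are the three lower bounds.
\end{proof}

\section{Summary and open problems}

Compatibility is characterized by the absence of cancellations, and
Theorem~\ref{thm:sharp} determines how long these can be, up to a factor $1+o(1)$
in the exponent. Tran's question is an informal one, and our results exclude the
natural ways of answering it more simply. There is no finite list of forbidden
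restrictions, short cancellations do not suffice, and a fast parallel test would
imply $\mathrm P=\mathrm{NC}$. All three statements remain true for noncrossing
matchings. The matchings $M_x^\pm$ of Section~\ref{sec:boolean} go from one fixed
set of nodes to another. By \cite{OY}, the construction therefore also gives, for
each Boolean function of $d$ variables, a triangulation of
$\Delta_{4d-1}\times\Delta_{2d-1}$ that is regular exactly when the function is a
threshold function.

Three questions remain. First, we do not know the smallest $n$ for which the
conjecture of Lam and Postnikov fails; it holds for $n\le4$ \cite{LP}. Second,
the set $S^*$ in Section~\ref{sec:sharp} is not complete. For matching ensembles
we only know that the length of the cancellations needed lies between
$2^{\Omega(n)}$ and $n^{(1/2+o(1))n^2}$. Third, the matchings of
Section~\ref{sec:sharp} are not required to be noncrossing, so the analogue of
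$\mu(n)$ for polypositroids is open.

\begin{thebibliography}{99}

\bibitem{ACGG} X. Allamigeon, Y. Chen, S. Gaubert and X. Goaoc, The number of
tropical order types and coherent matching fields, arXiv:2610.40622.

\bibitem{AV} N. Alon and V. H. V\~u, Anti-Hadamard matrices, coin weighing,
threshold gates, and indecomposable hypergraphs, \emph{J. Combin. Theory Ser. A}
79 (1997).

\bibitem{ARW} F. Ardila, F. Rinc\'on and L. Williams, Positively oriented
matroids are realizable, \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem{BJLR} M. Brandt, M. Jones, C. Lee and D. Ranganathan, Incidence geometry
and universality in the tropical plane, \emph{J. Combin. Theory Ser. A} 159
(2018).

\bibitem{DL} J. A. De Loera, Nonregular triangulations of products of simplices,
\emph{Discrete Comput. Geom.} 15 (1996).

\bibitem{DS} M. Develin and B. Sturmfels, Tropical convexity, \emph{Doc. Math.} 9
(2004).

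\bibitem{EHR} R. Ehrenborg, G. Hetyei and M. Readdy, Classification of uniform
flag triangulations of the boundary of the full root polytope of type $A$,
arXiv:1901.07113.

\bibitem{Gold} L. M. Goldschlager, The monotone and planar circuit value problems
are log space complete for P, \emph{SIGACT News} 9 (1977).

\bibitem{GP} J. Gordon and F. Petrov, Combinatorics of the Lipschitz polytope,
\emph{Arnold Math. J.} 3 (2017); arXiv:1608.06848.

\bibitem{Hastad} J. H\aa stad, On the size of weights for threshold gates,
\emph{SIAM J. Discrete Math.} 7 (1994).

\bibitem{JP} A. Jim\'enez and M. J. de la Puente, Six combinatorial classes of
maximal convex tropical polyhedra, preprint, 2012.

\bibitem{JK} M. Joswig and K. Kulas, Tropical and ordinary convexity combined,
\emph{Adv. Geom.} 10 (2010).

\bibitem{KPS} C. H. Kraft, J. W. Pratt and A. Seidenberg, Intuitive probability
on finite sets, \emph{Ann. Math. Statist.} 30 (1959).

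\bibitem{Kuhne} L. K\"uhne, The universality of the resonance arrangement and its
Betti numbers, \emph{Combinatorica} 43 (2023).

\bibitem{LP} T. Lam and A. Postnikov, Polypositroids, \emph{Forum Math. Sigma} 12
(2024); numbering as in arXiv:2010.07120.

\bibitem{Mnev} N. E. Mn\"ev, The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties, \emph{Lecture
Notes in Math.} 1346, Springer, 1988.

\bibitem{OY} S. Oh and H. Yoo, Triangulations of
$\Delta_{n-1}\times\Delta_{d-1}$ and matching ensembles, arXiv:1311.6772.

\bibitem{Santos} F. Santos, The Cayley trick and triangulations of products of
simplices, \emph{Contemp. Math.} 374 (2005); arXiv:math/0312069.

\bibitem{TZ} A. D. Taylor and W. S. Zwicker, \emph{Simple Games}, Princeton
University Press, 1999.

\bibitem{Tran} N. M. Tran, Enumerating polytropes, \emph{J. Combin. Theory Ser.
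A} 151 (2017); arXiv:1310.2012.

\bibitem{VW} D. L. Vertigan and D. J. A. Welsh, The computational complexity of
the Tutte plane: the bipartite case, \emph{Combin. Probab. Comput.} 1 (1992).

\end{thebibliography}

\end{document}
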